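\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{remark}[definition]{Remark}
\newtheorem{assumption}[definition]{Assumption}

\newcommand{\cL}{{\mathcal L}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\bbE}{{\mathbb E}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\sH}{{\mathsf H}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Arg}{Arg}

\title[A short proof of the local limit theorem]{A short proof of the local limit theorem for sequences of expanding maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

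\begin{document}

\begin{abstract}
Dolgopyat and Hafouta showed that Birkhoff sums of an irreducible sequence of H\"older functions along a sequence of expanding maps obey the non-lattice local limit theorem as soon as their variance diverges, however slowly. We give a short self-contained proof. The main step is a bound on the product of the norms of the twisted transfer operators at two nearby frequencies, which follows from a central limit estimate and the Cauchy--Schwarz inequality. One of the original assumptions on the maps turns out to be unnecessary, and the same argument handles the reducible case.
\end{abstract}

\maketitle
\tableofcontents

\section{Preliminaries and main results}

\subsection{Introduction}
The central limit theorem (CLT) describes a sum $S_n$ on the scale of its standard deviation $\sigma_n$. The local limit theorem (LLT) describes it on the scale $1$, where the arithmetic of the summands becomes visible. For a single expanding map and a single observable the LLT follows from the spectral method \cite{GH,HH}. If the maps or the observables change with time, there is no spectrum to work with, and $\sigma_n$ may diverge arbitrarily slowly.

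In this generality the LLT was proved by Dolgopyat \cite{D16} for bounded independent summands, by Dolgopyat and Sarig \cite{DS} for uniformly elliptic Markov chains, and by Dolgopyat and Hafouta \cite{DH} for sequences of expanding maps. The scheme of \cite{DH} was later carried over to Markov shifts in \cite{Haf25}. Here we give a different and much shorter proof of the main result of \cite{DH}. Once the measures have been defined, we use nothing beyond elementary probability and Fourier analysis.

\subsection{Locally expanding maps}
Let $(X_j,d_j)$, $j\geq0$, be metric spaces of diameter at most $1$, with open balls $B_j(x,r)$. We usually write $d$ for $d_j$. Given maps $T_j:X_j\to X_{j+1}$, put $T_j^n=T_{j+n-1}\circ\cdots\circ T_j$. We say that functions $w_j$ on $X_j$ are \emph{uniformly H\"older} if their supremum norms and their H\"older constants, for some common exponent, are bounded in $j$. The following three assumptions are in force throughout.

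\begin{assumption}\label{pair} {\bf (Pairing).}
For some $\xi\in(0,1]$ and $\gamma>1$, whenever $x,x'\in X_{j+1}$ and $d(x,x')\leq\xi$, there is a bijection $y\mapsto y'$ from $T_j^{-1}\{x\}$ to $T_j^{-1}\{x'\}$ with $d(y,y')\leq\gamma^{-1}d(x,x')$. The maps $T_j$ are uniformly Lipschitz and at most $D$-to-one, for some $D$.
\end{assumption}

\begin{assumption}\label{cover} {\bf (Covering).}
For some $n_0$ we have $T_j^{n_0}B_j(x,\xi)=X_{j+n_0}$ for all $j$ and $x$.
\end{assumption}

\begin{assumption}\label{meas} {\bf (Measures).}
There are uniformly H\"older real functions $g_j$ and Borel probability measures $\mu_j$ on $X_j$ such that the operators
$$
\cL_jw(x)=\sum_{T_jy=x}e^{g_j(y)}w(y)
$$
satisfy $\cL_j1=1$ and $\mu_{j+1}(\cL_jw)=\mu_j(w)$. The initial distribution is a probability measure $\kappa_0=q\,d\mu_0$ with a H\"older density $q\geq0$.
\end{assumption}

Assumption \ref{meas} covers both classes of measures in \cite{DH}; see \cite[\S4.1]{DH}. Indeed, take a two-sided sequence of maps with uniformly H\"older potentials $\varphi_j$, and let $L_jw(x)=\sum_{T_jy=x}e^{\varphi_j(y)}w(y)$. The real sequential Perron--Frobenius theorem \cite[Theorem 3.3]{Haf20} gives numbers $\lambda_j$ and uniformly H\"older functions $\psi_j$, both bounded away from $0$ and $\infty$, and probability measures $\nu_j$, such that
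$$
L_j\psi_j=\lambda_j\psi_{j+1},\qquad L_j^*\nu_{j+1}=\lambda_j\nu_j,\qquad \nu_j(\psi_j)=1.
$$
The Gibbs measures are by definition $\mu_j=\psi_j\,d\nu_j$, and one takes $g_j=\varphi_j+\ln\psi_j-\ln\psi_{j+1}\circ T_j-\ln\lambda_j$. For reference measures $m_j$ with uniformly H\"older logarithmic Jacobians, the same holds for $j\geq0$ with $\nu_j=m_j$ and $\lambda_j=1$ \cite[Theorem 2.4]{DH2}.

\subsection{Local limit theorems}
Let $f_j:X_j\to\bbR$ be uniformly H\"older with exponent $\beta\in(0,1]$. Write $S_n=S_nf=\sum_{j<n}f_j\circ T_0^j$. The mean $\bbE$ and the variance $\sigma_n^2=\mathrm{Var}(S_n)$ are taken with respect to $\kappa_0$.

\begin{definition}\label{red}
The sequence $(f_j)$ is \emph{reducible with span} $h\neq0$ if
\begin{equation}\label{eq:red}
f_j=\bbE[f_j\circ T_0^j]+H_j+hZ_j\quad\text{for all }j,
\end{equation}
where the $Z_j$ are integer valued, the $H_j$ are uniformly H\"older with exponent $\beta$, and $(S_nH)_{n\geq1}$ is tight under $\kappa_0$. It is \emph{irreducible} if there is no such $h$.
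\end{definition}

The main result is the following theorem of Dolgopyat and Hafouta \cite[Theorem 1.6]{DH}.

\begin{theorem}\label{main}
Suppose that $(f_j)$ is irreducible and $\sigma_n\to\infty$. If $\phi:\bbR\to\bbR$ is continuous with compact support, or is the indicator of a bounded interval, then
\begin{equation}\label{eq:llt}
\lim_{n\to\infty}\sup_{u\in\bbR}\left|\sqrt{2\pi}\,\sigma_n\bbE[\phi(S_n-u)]-e^{-\frac{(u-\bbE S_n)^2}{2\sigma_n^2}}\int\phi(x)\,dx\right|=0.
\end{equation}
\end{theorem}

In \cite[Assumption 1.2(ii)]{DH} the maps $T_j^{n_0}$ are also required to have globally defined Lipschitz right inverses. We do not need this. It fails, for example, for the doubling map of the circle.

The proof also gives the local distribution in the remaining case.

\begin{theorem}\label{mainred}
Suppose that $(f_j)$ is reducible and $\sigma_n\to\infty$. Then there is $h_0>0$ such that the possible spans are the numbers $h_0/k$, $k\in\bbZ\setminus\{0\}$. For every continuous $\phi$ with compact support, \eqref{eq:llt} holds with $\int\phi(x)\,dx$ replaced by
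$$
h_0\sum_{k\in\bbZ}\bbE[\phi(S_n-u+kh_0)].
$$
\end{theorem}

This contains \cite[Theorem 1.5]{DH} and the lattice LLT \cite[Theorem 1.10]{DH}; see Remark \ref{last}. It is a version of \cite[Theorem 7.1]{DH}, where the law of $S_n$ modulo $h_0$ is written out more explicitly. We do not revisit the other results of \cite{DH}, such as the Edgeworth expansion or the extension to invertible systems.

\subsection{Outline of the proofs}
Let $\Phi_n(t)=\bbE[e^{itS_n}]$. As usual, the difficulty is to prove that $\int_J|\Phi_n|\,dt=o(1/\sigma_n)$ for compact $J\subset\bbR\setminus\{0\}$. In \cite{DH}, time is divided into contracting and non-contracting blocks. On the latter, temporal distance functions are used to make the observables small modulo a lattice and a coboundary. These local reductions are glued together, and a complex Perron--Frobenius theorem is applied to the result. Three cases then arise, according to the number of contracting blocks.

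We use none of these steps. Let $p_n(t)\geq|\Phi_n(t)|$ be the supremum norm of the image of $q$ under $n$ twisted transfer operators. We prove two facts.
\begin{enumerate}
\item[(A)] If $t$ and $s$ are close to each other, then $p_n(t)\,p_n(s)\leq Ce^{-c(t-s)^2\sigma_n^2}$.
\item[(B)] If $t\neq0$ and $p_n(t)\not\to0$, then $(f_j)$ is reducible with span $2\pi/t$.
\end{enumerate}
The reason for (A) is that if there is little cancellation on a block at both frequencies $t$ and $s$, then there is little at $t-s$. But $t-s$ is small, so cancellation at that frequency is guaranteed by the CLT. Fact (B) comes from an $L^2$ identity, and needs no rate of decay. By (B), $p_n\to0$ on $J$ in the irreducible case. By (A), the peaks of $p_n$ have width $O(1/\sigma_n)$. The required estimate follows.

Several ingredients are borrowed. The covering lemma and the adapted norm are variants of those in \cite[\S\S4.2--4.3]{DH}, and norms of this kind go back to \cite{D98}. Lemma \ref{gauss} is a quantitative form of the usual martingale proof of the CLT \cite{Gor,HaHe,CR}. For independent summands, (A) comes down to the classical fact that $\sqrt{1-|\bbE e^{itY}|^2}$ is subadditive in $t$. Working from an extremal frequency in a short interval is an idea of \cite{D16,DS}, used also in \cite{HPW}, and the principle that uniform decay of $\Phi_n$ implies decay $o(1/\sigma_n)$ in $L^1$ is stressed in \cite{DH}. The proof of (B) is modeled on the analysis of peripheral eigenvalues in the autonomous case \cite{GH,HH}. What we believe to be new is the operator inequality behind (A) (Proposition \ref{two}), the fact that it removes the need for any quantitative reduction theory, and the averaging argument in Lemma \ref{lift}.

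\subsection{Plan of the paper}
Section \ref{sec:back} proves the standard estimates that we need, including the CLT. Section \ref{sec:red} proves (B). Section \ref{sec:irr} proves (A) and Theorem \ref{main}. Section \ref{sec:lat} contains the additional argument for Theorem \ref{mainred}.

\section{Background}\label{sec:back}

Adding constants to the $f_j$ changes neither the hypotheses nor the conclusions of the theorems. We therefore assume from now on that $\mu_j(f_j)=0$ for all $j$.

\subsection{Maps and norms}
Fix $\alpha\in(0,\beta]$ which is a H\"older exponent for $(g_j)$ and for $q$. For a complex function $w$ on $X_j$ let
$$
G(w)=\sup_{0<d(x,x')\leq\xi}\frac{|w(x)-w(x')|}{d(x,x')^\alpha},\qquad \|w\|=\|w\|_\infty+G(w).
$$
This norm is equivalent to the usual H\"older norm, uniformly in $j$. Below, ``uniformly H\"older'' refers to it unless another exponent is named. Constants $C,c>0$ may change from line to line, but never depend on time indices.

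A \emph{block} is a set of integers $I=[a,b)$ with $0\leq a\leq b$, and $|I|=b-a$. Put
$$
T^I=T_a^{b-a},\qquad S_If=\sum_{j\in I}f_j\circ T_a^{j-a},\qquad \cL^I=\cL_{b-1}\cdots\cL_a.
$$
We have $\cL^I(w\cdot v\circ T^I)=v\,\cL^Iw$, and hence
\begin{equation}\label{dual}
\mu_a(w\cdot v\circ T^I)=\mu_b(v\,\cL^Iw).
\end{equation}
In particular, if $\cL_jw_j=0$ for all $j$, then the functions $w_j\circ T_0^j$ are orthogonal in $L^2(\mu_0)$.

\begin{lemma}\label{balls}
For every $r\in(0,\xi]$ there are $m,M\geq1$ and $\eta\in(0,1]$ such that, for all $j$:

(a) $\cL^{[j,j+m)}w\geq\eta\inf_{B_j(y,r)}w$ for all $w\geq0$ and $y\in X_j$;

(b) $X_j$ is covered by $M$ balls of radius $r$.

\noindent Moreover:

(c) if the $w_n$ are uniformly H\"older and $\mu_n(|w_n|)\to0$, then $\|w_n\|_\infty\to0$.
\end{lemma}

\begin{proof}
Take $k$ with $\gamma^{-k}\xi\leq r$ and let $m=k+n_0$. Pairing $k$ times shows that $T_j^kB_j(y,r)$ contains $B_{j+k}(T_j^ky,\xi)$. Hence every point of $X_{j+m}$ has a preimage in every ball $B_j(y,r)$. This gives (a) with $\eta=\exp(-m\sup_j\|g_j\|_\infty)$, and (b) with $M=D^m$. Integrating (a) gives $\mu_n(|w_n|)\geq\eta\,(\|w_n\|_\infty-G(w_n)r^\alpha)$. Since $r$ is arbitrary, (c) follows.
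\end{proof}

\subsection{Lasota--Yorke inequality}
The twisted operators are
$$
\cL_{j,t}w=\cL_j(e^{itf_j}w),\qquad \cL_t^Iw=\cL_{b-1,t}\cdots\cL_{a,t}w=\cL^I(e^{itS_If}w).
$$
Fix $R\geq1$ and let $|t|\leq R$. If $d(x,x')\leq\xi$, pairing the preimages gives
\begin{align*}
|\cL_{j,t}w(x)-\cL_{j,t}w(x')|\leq{}&\sum_{T_jy=x}e^{g_j(y)}|w(y)-w(y')|\\
&+\|w\|_\infty\sum_{T_jy=x}\big|e^{(g_j+itf_j)(y)}-e^{(g_j+itf_j)(y')}\big|.
\end{align*}
Thus $G(\cL_{j,t}w)\leq\gamma^{-\alpha}G(w)+C_R\|w\|_\infty$ for some $C_R>0$. Choose $\rho<1$ larger than both $0.9$ and $\gamma^{-\alpha}$, let $K=C_R/(\rho-\gamma^{-\alpha})$, and define the equivalent norm
$$
\|w\|_*=\max\big(\|w\|_\infty,\ G(w)/K\big).
$$
Then, for $|t|\leq R$,
\begin{equation}\label{LY}
\|\cL_{j,t}w\|_\infty\leq\|w\|_\infty,\qquad G(\cL_{j,t}w)/K\leq\rho\|w\|_*,\qquad\text{and so}\qquad\|\cL_{j,t}\|_*\leq1.
\end{equation}

\begin{lemma}\label{mix}
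There is $\theta\in(0,1)$ such that $\|\cL^Iw-\mu_a(w)\|\leq C\theta^{|I|}\|w\|$ for all $I=[a,b)$ and all $w$.
\end{lemma}

\begin{proof}
Use the norm $\|\cdot\|_*$ with $R=1$. Take $r\leq\xi$ with $Kr^\alpha\leq1/2$, and $m,\eta$ from Lemma \ref{balls}. Let $w$ be real with $\|w\|_*\leq1$. Changing its sign if necessary, we may assume that $w(y)\geq0$ for some $y$. Then $1+w\geq1/2$ on $B_j(y,r)$, so $-1+\eta/2\leq\cL^{[j,j+m)}w\leq1$. By \eqref{LY},
$$
\|\cL^{[j,j+m)}w-\eta/4\|_*\leq\max(\rho,1-\eta/4)<1.
$$
So $\cL^{[j,j+m)}$ is a strict contraction on real functions modulo constants. Iterating, $\cL^Iw$ is within $C\theta^{|I|}\|w\|$ of a constant. The lemma follows since $\mu_b(\cL^Iw)=\mu_a(w)$.
\end{proof}

\subsection{The CLT and growth of variance}\label{ss:clt}
Let $B_j=\sum_{k<j}\cL^{[k,j)}f_k$ and $A_j=f_j+B_j-B_{j+1}\circ T_j$. By Lemma \ref{mix} both sequences are uniformly H\"older. Since $B_{j+1}=\cL_j(f_j+B_j)$, we have
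\begin{equation}\label{mart}
\cL_jA_j=0,\qquad S_If=S_IA+B_b\circ T^I-B_a.
\end{equation}
Define
$$
V(I)=\sum_{j\in I}\mu_j(A_j^2)=\mu_a\big((S_IA)^2\big),\qquad V_n=V([0,n)).
$$
By \eqref{dual} and Lemma \ref{mix}, passing from $\mu_0$ to $\kappa_0$ multiplies the law of $T_0^k$ by the density $\cL^{[0,k)}q=1+O(\theta^k)$. Therefore
\begin{equation}\label{means}
\bbE[f_j\circ T_0^j]=O(\theta^j),\qquad \bbE S_n=O(1).
\end{equation}
Discarding the first $k$ summands and using \eqref{mart}, we also get $\sigma_n=(1+O(\theta^k))\sqrt{V_n}+O(k)$ for $1\leq k\leq n$. Since $\sigma_n\to\infty$, it follows that
\begin{equation}\label{var}
V_n\to\infty,\qquad V_n/\sigma_n^2\to1.
\end{equation}

\begin{lemma}\label{gauss}
For all $I=[a,b)$, all $|s|\leq1$ and all $w$,
$$
\big\|\cL_s^Iw-e^{-s^2V(I)/2}\mu_a(w)\big\|_\infty\leq C\|w\|\Big(\theta^{|I|}+|s|^{1/2}\big(1+s^2V(I)\big)\Big).
$$
\end{lemma}

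\begin{proof}
Suppose first that $\mu_a(w)=0$. With $k=\min(|I|,\lfloor|s|^{-1/2}\rfloor)$, Lemma \ref{mix} gives
$$
\|\cL_s^Iw\|_\infty\leq\|\cL_s^{[a,a+k)}w\|_\infty\leq C(\theta^k+k|s|)\|w\|\leq C(\theta^{|I|}+|s|^{1/2})\|w\|.
$$
It remains to treat $w=1$. Fix $x\in X_b$ and write $V=V(I)$. Let $Y_b=x,Y_{b-1},\dots,Y_a$ be the random backward orbit in which $Y_j$ is the preimage $y$ of $Y_{j+1}$ with probability $e^{g_j(y)}$. Denote its expectation by $\mathsf E$. Note that $Y_j$ determines $Y_k$ for $k\geq j$. Put
$$
v_j=\cL_j(A_j^2)(Y_{j+1}),\qquad M_j=\sum_{k=j}^{b-1}A_k(Y_k),\qquad Q_j=\sum_{k=j}^{b-1}v_k.
$$
By \eqref{mart}, $\cL_s^I1(x)=\mathsf Ee^{isM_a}+O(|s|)$.

We first show that $Q_a$ is close to $V$. Let $\bar v_j=v_j-\mu_j(A_j^2)$. By Lemma \ref{mix}, $|\mathsf E[\bar v_j\mid Y_{k+1}]|\leq C\theta^{k-j}$ for $j\leq k<b$. Hence $\mathsf EQ_a\leq V+C$, and
\begin{equation}\label{conc}
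\mathsf E(Q_a-V)^2\leq2\sum_{j\leq k}|\mathsf E[\bar v_j\bar v_k]|\leq C\sum_k\mathsf E|\bar v_k|\leq C(1+V).
\end{equation}

Now let $U_j=\exp\big(isM_j-\frac{s^2}2(V-Q_j)^+\big)$. Then
$$
U_b=e^{-s^2V/2},\qquad |U_a-e^{isM_a}|\leq s^2(V-Q_a)^+.
$$
Since $A_j$ is bounded and $\cL_jA_j=0$, Taylor's formula gives $\mathsf E[e^{isA_j(Y_j)}\mid Y_{j+1}]=e^{-s^2v_j/2}+O(|s|^3v_j)$. Also $Q_j$ is determined by $Y_{j+1}$, and
$$
(V-Q_j)^++v_j=(V-Q_{j+1})^++\Delta_j,\qquad\text{where}\quad\Delta_j=(Q_j-V)^+-(Q_{j+1}-V)^+\geq0.
$$
Therefore $\mathsf E[U_j\mid Y_{j+1}]=U_{j+1}e^{-s^2\Delta_j/2}+O(|s|^3v_j)$. Since $|U_j|\leq1$, we get $|\mathsf EU_j-\mathsf EU_{j+1}|\leq s^2\mathsf E\Delta_j+C|s|^3\mathsf Ev_j$. Summing over $j$ and using \eqref{conc},
$$
\big|\mathsf Ee^{isM_a}-e^{-s^2V/2}\big|\leq s^2\,\mathsf E|Q_a-V|+C|s|^3\,\mathsf EQ_a\leq C|s|(1+s^2V).\qedhere
$$
\end{proof}

By \eqref{dual}, $\Phi_n(t)=\mu_n(\cL_t^{[0,n)}q)$. So Lemma \ref{gauss} and \eqref{var} give the CLT:
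\begin{equation}\label{clt}
\Phi_n(s/\sigma_n)\to e^{-s^2/2}\quad\text{for every }s\in\bbR.
\end{equation}
Finally, set
$$
p_n(t)=\big\|\cL_t^{[0,n)}q\big\|_\infty .
$$
This function is continuous in $t$ and non-increasing in $n$. It satisfies $|\Phi_n(t)|\leq p_n(t)$, and in particular $p_n(0)\geq1$.

\section{Reduction lemmas}\label{sec:red}

Definition \ref{red} asks for real H\"older functions, while the twisted operators produce functions with values in the circle. The first lemma shows that expansion leaves no topological obstruction to taking logarithms. We write $\Arg$ for the principal argument.

\begin{lemma}\label{lift}
For $n\geq N$ let $u_n:X_n\to\{|z|=1\}$ and $F_n:X_n\to\bbR$ be uniformly H\"older, with $u_{n+1}\circ T_n=u_ne^{iF_n}$. Then $u_n=e^{i\vartheta_n}$ for all large $n$, where the $\vartheta_n$ are real and uniformly H\"older.
\end{lemma}

\begin{proof}
Let $m\geq1$, $n\geq N+m$ and $I=[n-m,n)$. For $x\in X_n$, let $\Theta(x)$ be the arithmetic mean of $S_IF$ over the preimages of $x$ under $T^I$. If $d(x,x')\leq\xi$, pairing $m$ times gives a bijection $y\mapsto y'$ between the preimages of $x$ and those of $x'$ such that
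$$
|S_IF(y)-S_IF(y')|\leq C_1d(x,x')^\alpha,\qquad\Big|\Arg\frac{u_{n-m}(y)}{u_{n-m}(y')}\Big|\leq C_1\gamma^{-\alpha m}d(x,x')^\alpha,
$$
with $C_1$ independent of $m$ and $n$. In particular $\|\Theta\|\leq Cm$.

Fix $r\leq\xi$ with $2C_1r^\alpha<\pi$. If $d(x,x')<r$, then for every preimage $y$ of $x$,
$$
\Arg\frac{u_n(x)}{u_n(x')}=S_IF(y)-S_IF(y')+\Arg\frac{u_{n-m}(y)}{u_{n-m}(y')}.
$$
Indeed, the two sides agree modulo $2\pi$, and the right side lies in $(-\pi,\pi)$. Averaging over $y$, we see that $\tilde u=u_ne^{-i\Theta}$ maps each ball of radius $r$ into an arc of length $2C_1\gamma^{-\alpha m}$.

By Lemma \ref{balls}(b), $X_n$ is covered by $M$ such balls, with $M$ independent of $m$ and $n$. Fix $m$ with $2MC_1\gamma^{-\alpha m}\leq\pi$. Then the range of $\tilde u$ misses an open arc of length $\pi/M$. Outside that arc there is a branch $\arg$ of the argument whose supremum and Lipschitz constant are bounded in terms of $M$. Take $\vartheta_n=\Theta+\arg\tilde u$.
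\end{proof}

\begin{proposition}\label{reduce}
If $t\neq0$ and $p_n(t)\not\to0$, then $(f_j)$ is reducible with span $2\pi/t$.
\end{proposition}

\begin{proof}
Let $p=\lim p_n(t)>0$, and put
$$
w_n=\cL_t^{[0,n)}q,\qquad e_n=e^{itf_n}w_n-w_{n+1}\circ T_n.
$$
By \eqref{LY} both sequences are uniformly H\"older. Moreover $\cL_ne_n=0$, so $e_n$ is orthogonal to $w_{n+1}\circ T_n$ and
\begin{equation}\label{energy}
\mu_n(|e_n|^2)=\mu_n(|w_n|^2)-\mu_{n+1}(|w_{n+1}|^2).
\end{equation}
Hence $\sum_n\mu_n(|e_n|^2)<\infty$, and $\|e_n\|_\infty\to0$ by Lemma \ref{balls}(c).

Next, $p\leq\|w_{n+k}\|_\infty\leq\|\cL^{[n,n+k)}|w_n|\|_\infty$ for all $k$. Letting $k\to\infty$ in Lemma \ref{mix} gives $p\leq\mu_n(|w_n|)$. So the integrals of the non-negative functions $p_n(t)-|w_n|$ tend to $0$, and $|w_n|\to p$ uniformly, again by Lemma \ref{balls}(c).

It follows that, for $n\geq N$ with $N$ large, the functions
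$$
u_n=\frac{w_n}{|w_n|},\qquad \zeta_n=\frac{e_n}{w_{n+1}\circ T_n},\qquad r_n=\Arg(1+\zeta_n)
$$
are well defined and uniformly H\"older, with $|\zeta_n|\leq1/2$. Also $\cL_n\zeta_n=0$ and $\Sigma:=\sum_{n\geq N}\mu_n(|\zeta_n|^2)<\infty$. The functions $\zeta_j\circ T_0^j$ are orthogonal, and $|r_j-\operatorname{Im}\zeta_j|\leq|\zeta_j|^2$. Therefore
\begin{equation}\label{tight}
\Big\|\sum_{j=N'}^{n}r_j\circ T_0^j\Big\|_{L^1(\mu_0)}\leq\Sigma^{1/2}+\Sigma\qquad\text{whenever }N\leq N'\leq n.
\end{equation}

Since $e^{itf_n}w_n=(1+\zeta_n)\,w_{n+1}\circ T_n$, we have $u_{n+1}\circ T_n=u_ne^{i(tf_n-r_n)}$. By Lemma \ref{lift} there are $N'\geq N$ and uniformly H\"older real functions $\vartheta_n$ such that
$$
tf_n=r_n+\vartheta_{n+1}\circ T_n-\vartheta_n+2\pi Z_n\qquad(n\geq N'),
$$
with $Z_n$ integer valued. Put $Z_n=0$ for $n<N'$, and define $H_n$ by \eqref{eq:red} with $h=2\pi/t$. By \eqref{means} and \eqref{tight}, the sums $S_nH$ are bounded in $L^1(\mu_0)$. Since $q$ is bounded, they are tight under $\kappa_0$.

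It remains to check the exponent. The $Z_n$ are integer valued and uniformly H\"older, so they are uniformly bounded and constant on balls of a fixed radius. Thus they are uniformly Lipschitz, and by \eqref{eq:red} the $H_n$ are uniformly H\"older with exponent $\beta$.
\end{proof}

\section{Local limit theorem in the irreducible case}\label{sec:irr}

\subsection{Comparing two frequencies}
The following is the key estimate. It makes no arithmetic assumption on $(f_j)$.

\begin{proposition}\label{two}
For every $R\geq1$ there are $\delta,c,C>0$ such that, for every block $J$ and all $t,s\in[-R,R]$ with $|t-s|\leq\delta$,
$$
\|\cL_t^J\|_*\,\|\cL_s^J\|_*\leq Ce^{-c(t-s)^2V(J)}.
$$
\end{proposition}

\begin{proof}
By Lemma \ref{mix} we can fix $k\geq1$ such that
\begin{equation}\label{buffer}
\big\|\cL^{[j,j+k)}|w|\big\|_\infty\leq\mu_j(|w|)+0.01\qquad\text{whenever }\|w\|_*\leq1.
\end{equation}
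Call $W(I)=(t-s)^2V(I)$ the weight of a block $I$. Take $\delta\leq1$ so small that blocks of length at most $k$ have weight at most $1$. Say that a block is \emph{good} if it consists of a block $I=[a,b)$ with $2\leq W(I)\leq3$, followed by $[b,b+k)$.

A good block has weight at most $4$, and every block of weight at least $4$ begins with a good block. So $J$ contains $\lfloor W(J)/4\rfloor$ disjoint good blocks. By \eqref{LY} and submultiplicativity, it is enough to prove that, for small $\delta$, every good block $\tilde I=[a,b+k)$ satisfies
\begin{equation}\label{either}
\min\big(\|\cL_t^{\tilde I}\|_*,\ \|\cL_s^{\tilde I}\|_*\big)\leq\rho.
\end{equation}

Let $u,v$ be functions on $X_a$ with $\|u\|_*,\|v\|_*\leq1$. Then $|u\bar v|\leq1$ and $\|u\bar v\|\leq1+2K$. Since $W(I)\geq2$, we have $|I|\geq c\delta^{-2}$. So, if $\delta$ is small enough, Lemma \ref{gauss} gives
$$
\|\cL_{t-s}^I(u\bar v)\|_\infty\leq e^{-1}+C(\theta^{|I|}+\delta^{1/2})\leq\tfrac12.
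$$
Fix $x\in X_b$. Choose numbers $\omega,\omega'$ of modulus one with $\omega\cL_t^Iu(x)\geq0$ and $\omega'\cL_s^Iv(x)\geq0$, and put $\Psi=\omega e^{itS_If}u+\omega'e^{isS_If}v$. By the Cauchy--Schwarz inequality,
$$
\big(|\cL_t^Iu(x)|+|\cL_s^Iv(x)|\big)^2=\big(\cL^I\Psi(x)\big)^2\leq\cL^I(|\Psi|^2)(x)\leq2+2\,|\cL_{t-s}^I(u\bar v)(x)|\leq3.
$$
We now apply \eqref{buffer} to $\cL_t^Iu$ and to $\cL_s^Iv$, and obtain
$$
\|\cL_t^{\tilde I}u\|_\infty+\|\cL_s^{\tilde I}v\|_\infty\leq\mu_b\big(|\cL_t^Iu|+|\cL_s^Iv|\big)+0.02\leq\sqrt3+0.02<1.8.
$$
Here $u$ and $v$ vary independently. Hence one of the operators $\cL_t^{\tilde I},\cL_s^{\tilde I}$ maps the whole unit ball of $\|\cdot\|_*$ to functions bounded by $0.9<\rho$. The other part of the norm is at most $\rho$ by \eqref{LY}. This proves \eqref{either}.
\end{proof}

\subsection{Integral of the characteristic function}

\begin{corollary}\label{peaks}
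(a) If $p_n(\tau)\not\to0$, then there are $\delta,c,C>0$ such that $p_n(\tau+s)\leq Ce^{-cs^2\sigma_n^2}$ for $|s|\leq\delta$ and all large $n$.

(b) If $p_n\to0$ pointwise on a compact set $\Gamma\subset\bbR$, then $\int_\Gamma p_n(t)\,dt=o(1/\sigma_n)$.
\end{corollary}

\begin{proof}
Take $R$ large enough for the frequencies involved. By Proposition \ref{two} and \eqref{var}, for large $n$,
\begin{equation}\label{pp}
p_n(t)\,p_n(s)\leq Ce^{-c(t-s)^2\sigma_n^2}\qquad(|t|,|s|\leq R,\ |t-s|\leq\delta).
\end{equation}
Part (a) follows because $p_n(\tau)$ is monotone, and hence bounded away from $0$.

For (b) we may assume that $\Gamma$ has diameter at most $\delta$. Let $\ve_n=p_n(t_n)$ be the maximum of $p_n$ on $\Gamma$. By Dini's theorem $\ve_n\to0$. For $t\in\Gamma$, \eqref{pp} gives
$$
p_n(t)^3\leq\ve_n\,p_n(t)\,p_n(t_n)\leq C\ve_ne^{-c(t-t_n)^2\sigma_n^2}.
$$
Taking cube roots and integrating, we get $\int_\Gamma p_n\,dt\leq C\ve_n^{1/3}/\sigma_n$.
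\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{ss:proof}
What remains is the classical Fourier argument (cf.\ \cite[Chapter 10]{Bre}). Let $\cC$ be the class of continuous functions $\phi$ with $\phi(x)=O(x^{-2})$ at infinity whose Fourier transform $\hat\phi(t)=\int e^{-itx}\phi(x)\,dx$ has compact support. For $\phi\in\cC$,
\begin{equation}\label{inv}
\sqrt{2\pi}\,\sigma_n\bbE[\phi(S_n-u)]=\frac{\sigma_n}{\sqrt{2\pi}}\int e^{-itu}\hat\phi(t)\Phi_n(t)\,dt.
\end{equation}
Take $\delta$ from Corollary \ref{peaks}(a) with $\tau=0$. By irreducibility and Proposition \ref{reduce}, $p_n(t)\to0$ for every $t\neq0$. So by Corollary \ref{peaks}(b), the range $|t|\geq\delta$ contributes $o(1)$ to \eqref{inv}, uniformly in $u$.

In the range $|t|<\delta$ substitute $t=s/\sigma_n$. By \eqref{clt}, Corollary \ref{peaks}(a) and dominated convergence,
$$
\hat\phi(s/\sigma_n)\Phi_n(s/\sigma_n)\mathbf 1_{|s|<\delta\sigma_n}\longrightarrow\hat\phi(0)e^{-s^2/2}\quad\text{in }L^1(ds).
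$$
Hence \eqref{inv} equals $\hat\phi(0)e^{-u^2/2\sigma_n^2}+o(1)$, uniformly in $u$. Since $\bbE S_n=O(1)$, this proves \eqref{eq:llt} for $\phi\in\cC$.

Now let $\phi$ be continuous with compact support. Its convolution $\phi_\lambda$ with the Fej\'er kernel $\sin^2(\lambda x)/(\pi\lambda x^2)$ belongs to $\cC$, and $\sup_x(1+x^2)|\phi(x)-\phi_\lambda(x)|\to0$ as $\lambda\to\infty$. The function
$$
\chi(x)=\frac{\sin^2x}{x^2}+\frac{\cos^2x}{(x-\pi/2)^2}\geq\frac c{1+x^2}
$$
also belongs to $\cC$. So for every $\ve>0$ and all large $\lambda$, the function $\phi$ lies between $\phi_\lambda-\ve\chi$ and $\phi_\lambda+\ve\chi$. Both are in $\cC$, and their integrals differ by $2\ve\int\chi$. Since $\ve$ is arbitrary, \eqref{eq:llt} holds for $\phi$. Finally, the indicator of a bounded interval lies between two continuous compactly supported functions with arbitrarily close integrals. \qed

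\section{Local limit theorem in the reducible case}\label{sec:lat}

\subsection{The possible spans}
Let $\sH$ consist of $0$ and the numbers $2\pi/h$, where $h$ is a span for $(f_j)$. Equivalently, $t\in\sH$ if and only if
$$
t\big(f_j-\bbE[f_j\circ T_0^j]\big)\equiv H_j'\pmod{2\pi}
$$
for some real $H'_j$ which are uniformly H\"older with exponent $\beta$ and have tight sums. Clearly $\sH$ is a group.

\begin{lemma}\label{discrete}
If $\sigma_n\to\infty$, then $\sH$ is discrete.
\end{lemma}

\begin{proof}
Take $\delta\leq1$ from Proposition \ref{two} with $R=1$, and suppose that $t\in\sH$ and $0<|t|\leq\delta$. Construct $A_j',B_j',V'$ as in \S\ref{ss:clt}, starting from $H_j'-\mu_j(H_j')$. If $V_n'\to\infty$, then Lemma \ref{gauss} gives $|\bbE\exp(iS_nH'/\sqrt{V_n'})|\to e^{-1/2}$, contrary to tightness. So there is $N$ such that $V'(I)\leq1$ for all $I=[N,n)$. By \eqref{dual} and \eqref{mart},
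$$
\big|\mu_n\big(e^{-iB_n'}\cL_t^Ie^{iB_N'}\big)\big|=\big|\mu_N\big(e^{iS_IA'}\big)\big|\geq1-\tfrac12V'(I)\geq\tfrac12.
$$
But Proposition \ref{two} with $s=0$ gives $\|\cL_t^I\|_*\to0$ as $n\to\infty$, because $\|\cL_0^I\|_*=1$. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{mainred}}
By Lemma \ref{discrete}, $\sH=(2\pi/h_0)\bbZ$ for some $h_0>0$. This is the first assertion. For the second, we claim that for all fixed $\tau,s\in\bbR$,
\begin{equation}\label{shift}
\Phi_n(\tau+s/\sigma_n)=\Phi_n(\tau)e^{-s^2/2}+o(1).
\end{equation}
Let $w_n=\cL_\tau^{[0,n)}q$ and $I=[N,n)$. As in \eqref{energy},
$$
\big\|e^{i\tau S_If}w_N-w_n\circ T^I\big\|_{L^2(\mu_N)}^2=\mu_N(|w_N|^2)-\mu_n(|w_n|^2)\leq\ve_N^2,
$$
where $\ve_N\to0$ because the sequence $\mu_n(|w_n|^2)$ converges. Hence
\begin{align*}
\Phi_n(\tau+s/\sigma_n)&=\mu_N\big(e^{i(\tau+s/\sigma_n)S_If}w_N\big)+O(N|s|/\sigma_n)\\
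&=\mu_n\big(w_n\,\cL^I_{s/\sigma_n}1\big)+O(\ve_N+N|s|/\sigma_n).
\end{align*}
Since $\mu_n(w_n)=\Phi_n(\tau)$, \eqref{shift} follows from Lemma \ref{gauss} by letting first $n$ and then $N$ tend to infinity.

Let $\phi\in\cC$. By Proposition \ref{reduce}, the points $\tau$ with $p_n(\tau)\not\to0$ lie in $\sH$, so finitely many of them lie in the support of $\hat\phi$. Treat a small neighborhood of each as we treated the origin in \S\ref{ss:proof}, using \eqref{shift} in place of \eqref{clt}. The rest of the support is negligible by Corollary \ref{peaks}(b). Since $\Phi_n(\tau)\to0$ at the other points of $\sH$, we find that \eqref{inv} equals
$$
e^{-u^2/2\sigma_n^2}\sum_{\tau\in\sH}\hat\phi(\tau)\,\bbE\big[e^{i\tau(S_n-u)}\big]+o(1),
$$
uniformly in $u$. By Poisson summation the sum is $h_0\sum_k\bbE[\phi(S_n-u+kh_0)]$. We pass to continuous compactly supported $\phi$ as in \S\ref{ss:proof}, using that $\sum_k\chi(x+kh_0)$ is bounded in $x$. \qed

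\begin{remark}\label{last}
Suppose that the original, uncentered, functions $f_j$ are integer valued. Then $1$ is a span: take $Z_j=f_j-k_j$ with $k_j=\lfloor\bbE S_{j+1}\rfloor-\lfloor\bbE S_j\rfloor$, so that $|S_nH|\leq1$. If $\sigma_n\to\infty$ and no span exceeds $1$, then $h_0=1$. Applying Theorem \ref{mainred} with $\phi$ supported in $(-1,1)$ and $\phi(0)=1$ gives the lattice LLT
$$
\lim_{n\to\infty}\sup_{u\in\bbZ}\left|\sqrt{2\pi}\,\sigma_n\,\kappa_0(S_n=u)-e^{-\frac{(u-\bbE S_n)^2}{2\sigma_n^2}}\right|=0.
$$
\end{remark}

\end{document}
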